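\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\Bier{\mathrm{Bier}}
\def\sK{\mathcal K}
\def\sL{\mathcal L}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\eps{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{Equivariant bordism classes of canonical toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

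\begin{abstract}
We classify the canonical toric manifolds of simplicial complexes up to equivariant unitary bordism, for every closed subgroup of the acting torus. The complete invariant is a finite list of polynomials, read off from the weighted face numbers of the complex. For the trivial group it is the $h$-vector of the Bier sphere, which recovers the theorem of Gruji\'c and Limonchenko. For a subtorus it is the weighted $f$-vector, antisymmetrized when the weights are centrally symmetric. Applications include bases of the groups spanned by these manifolds, a cyclic group of order $2m+1$ whose bordism separates all complexes on $m$ vertices, and an extension of the classification to semifree circle quotients that need not be toric.
\end{abstract}

\maketitle

\section{Introduction}

Bier's construction assigns a simplicial sphere $\Bier(\sK)$ to every simplicial complex $\sK$ on $[m]=\{1,\ldots,m\}$ other than the full simplex. The face numbers of these spheres were determined by Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler~\cite{BPSZ}. Each Bier sphere has a canonical starshaped realization~\cite{JTZ}, and it underlies a complete regular fan~\cite{LTZ}. The corresponding nonsingular variety $X_\sK$ has complex dimension $m-1$ and is called the canonical toric manifold of $\sK$.

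The characteristic numbers of these manifolds were computed by Gruji\'c and Limonchenko. Their main result~\cite[Theorem 3.19]{GL} says that $X_\sK$ and $X_\sL$ are unitary bordant exactly when $\Bier(\sK)$ and $\Bier(\sL)$ have the same $h$-vector. This classification forgets the torus action. At the other extreme, the action of the whole torus remembers $\sK$, because its fixed point data list the maximal cones of the fan; compare~\cite{Darby}. General criteria for torus actions in terms of equivariant Chern numbers are given in~\cite{LW,CLY}. To our knowledge, the manifolds $X_\sK$ have not been classified for the subgroups between these two extremes.

In this paper, we classify them for all closed subgroups. Let a compact abelian Lie group $G$ act on $X_\sK$ through characters $w_1,\ldots,w_m$. The faces of $\sK$, counted according to their weights, form the polynomial
\[
F_\sK=\sum_{S\in\sK}\ \prod_{i\notin S}x_{w_i}\prod_{i\in S}y_{w_i}.
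\]
For a closed subgroup $H\subseteq G$, a linear change of variables followed by a truncation turns $F_\sK$ into a polynomial $h^H(\sK)$. Our main result, Theorem~\ref{main}, states that \emph{$X_\sK$ and $X_\sL$ are $G$-equivariantly unitary bordant if and only if $h^H(\sK)=h^H(\sL)$ for the finitely many subgroups $H$ that contain the identity component of $G$.} For trivial $G$ the only such polynomial is the $h$-polynomial of $\Bier(\sK)$, and we obtain the theorem of~\cite{GL} with an independent proof.

For connected $G$ we solve these equations in Theorem~\ref{tori}. The complete invariant is $F_\sK$ itself, unless the multiset of weights is invariant under a reflection $v\mapsto s-v$. In that case it is $F_\sK-F_\sK^*$, where $*$ exchanges $x_v$ and $y_{s-v}$. Thus the $h$-vector appears in~\cite{GL}, in place of the $f$-vector, because the weights of the trivial group are symmetric. We also find a basis of the group spanned by the classes $[X_\sK]$, extending the rank computation of~\cite[Theorem 3.15]{GL}.

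For finite groups the answer does not always reduce to such symmetries, but the general criterion is still easy to apply. We work it out for all involutions in the torus. We also show that bordism with respect to one cyclic group of order $2m+1$ distinguishes all complexes on $[m]$, whereas no group of order less than $m$ does.

The classification extends beyond toric manifolds. It holds for quotients of boundaries of almost complex manifolds by semifree circle actions with isolated fixed points. In particular, the ordinary bordism class of such a quotient is determined by its Hirzebruch genus (Theorem~\ref{splitting}). Finally, we determine the equivariant bordism classes of the real canonical toric manifolds.

Our first step is to write $[X_\sK]$ as a sum of twisted projective spaces, one for each face of $\sK$. The idea of such a decomposition is due to Ginzburg, Guillemin and Karshon~\cite{GGK}. It was applied to polygon spaces by Mandini~\cite{Man}, and twisted projective bundles were used for flops by Totaro~\cite{Tot}. The new part of the argument is the determination of all linear relations among twisted projective spaces in equivariant bordism.

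\section{Basic definitions and constructions}

In this section, we fix the notation for Bier spheres and equivariant bordism, and introduce the manifolds into which $X_\sK$ will be decomposed. Throughout, $m\geq2$. A \emph{complex} is a simplicial complex on $[m]$ that contains $\varnothing$ and does not contain $[m]$. Ghost vertices are allowed. For $S\subseteq[m]$ we put $\eps_i(S)=-1$ if $i\in S$ and $\eps_i(S)=1$ otherwise.

The Bier sphere of $\sK$ is the deleted join of $\sK$ and its Alexander dual. Its facets correspond to the pairs $(A,i)$ with $A\in\sK$ and $A\cup\{i\}\notin\sK$. By~\cite[Section 5]{BPSZ}, its $h$-vector $(h_0,\ldots,h_{m-1})$ is given by
\begin{equation}\label{hvector}
(x-y)\sum_{p=0}^{m-1}h_p\,x^{m-1-p}y^p=\sum_{S\in\sK}\big(x^{m-|S|}y^{|S|}-x^{|S|}y^{m-|S|}\big).
\end{equation}

\begin{construction}[\cite{LTZ}]
Let $e_1,\ldots,e_m$ be the images of the standard basis in $\Z^m/\Z(1,\ldots,1)$. To a facet $(A,i)$ assign the cone generated by the vectors $\eps_j(A)e_j$, $j\neq i$. These are the maximal cones of a complete regular fan. Its toric variety is the \emph{canonical toric manifold} $X_\sK$, and its real locus is denoted by $X_\sK^\R$.
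\end{construction}

The torus $T^m$ acts on $X_\sK$, and the diagonal circle acts trivially. We write characters additively and denote the coordinate characters of $T^m$ by $t_1,\ldots,t_m$. The fixed points correspond to the facets $(A,i)$. Their tangent weights form the dual basis of the cone:
\begin{equation}\label{tangent}
\eps_j(A)(t_j-t_i),\qquad j\neq i.
\end{equation}

Let $G$ be a compact abelian Lie group, with identity component $G^0$ and character group $\widehat G$. A \emph{weight vector} $w=(w_1,\ldots,w_m)\in\widehat G^m$ defines a homomorphism $G\to T^m$, and hence an action of $G$ on every $X_\sK$. The projection $T^m\to T^m/S^1$ splits, so every closed subgroup of the torus of $X_\sK$ arises in this way. We write $m_v=\#\{i\mid w_i=v\}$ for the multiplicity of $v\in\widehat G$.

We denote by $\Omega_*^{U,G}$ the geometric bordism ring of closed tangentially stably complex $G$-manifolds. Let $M$ be such a manifold and $H\subseteq G$ a closed subgroup. The normal bundle of $M^H$ splits into eigenbundles $\nu_d$, where $0\neq d\in\widehat H$. They define the \emph{fixed point data}
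\[
\varphi_H[M]=[M^H;(\nu_d)]\in\bigoplus_{(n_d)}\Omega^U_*\Big(\prod_{d\neq0}BU(n_d)\Big).
\]
The next lemma is a standard consequence of the theorem of L\"offler and Comeza\~na~\cite{Lof,Com}. That theorem states that, for compact abelian $G$, the homotopical bordism ring $MU_*^G$ is a free $MU_*$-module on even-dimensional generators, and the Pontryagin--Thom map $\Omega_*^{U,G}\to MU_*^G$ is injective.

\begin{lemma}\label{detect}
A class $\xi\in\Omega_*^{U,G}$ vanishes if and only if $\varphi_H(\xi)=0$ for all closed subgroups $H$ with $G^0\subseteq H\subseteq G$.
\end{lemma}
\begin{proof}
Only sufficiency needs a proof. Let $D$ be the set of characters that are nontrivial on $G^0$. The unit circle of $d\in D$ is $G/\ker d$. The Gysin sequence and evenness then show that the Euler class of $d$ is not a zero divisor in $MU_*^G$; see~\cite[Section 1.1]{Hau}. Hence $MU_*^G$ embeds in its localization at these Euler classes, and the localization is torsion-free.

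A closed subgroup contains $G^0$ exactly when it lies in no $\ker d$ with $d\in D$. Therefore the localization is $\pi_*^{G/G^0}(\Phi^{G^0}MU_G)$, where $\Phi$ denotes geometric fixed points. For a finite group, the geometric fixed point homomorphisms of all its subgroups are jointly injective on rational equivariant homotopy groups~\cite[Appendix A]{GM}. So it suffices to show that $\xi$ maps to zero in $\pi_*\Phi^HMU_G$ for each $H\supseteq G^0$. Since $\varphi_H(\xi)=0$, the Conner--Floyd exact sequence represents the restriction of $\xi$ to $H$ by a manifold without $H$-fixed points. The class of such a manifold maps to zero.
\end{proof}

\begin{construction}\label{twisted}
Let $w\in\widehat G^m$, $S\subseteq[m]$ and $\eps_i=\eps_i(S)$. Let $V=\C^m$, where $(\zeta,g)\in S^1\times G$ multiplies the $i$-th coordinate by $(\zeta\,w_i(g))^{\eps_i}$. The \emph{twisted projective space} is $P(w,S)=S^{2m-1}/S^1$, with the invariant stably complex structure
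\[
TP(w,S)\oplus\R^2\cong S^{2m-1}\times_{S^1}V.
\]
Here $\R^2$ is framed by the outward normal and the generator of the circle action, in this order. The same definition for $m=1$ gives a point with sign $\eps_1$.
\end{construction}

Conjugating the coordinates in $S$ identifies $P(w,S)$ with the projective space $\C P(w)$ of $w_1\oplus\cdots\oplus w_m$. The stable tangent bundle becomes $\bigoplus_i\mathcal O(\eps_i)$, and for $u=c_1(\mathcal O(1))$ we have
\begin{equation}\label{orientation}
\langle u^{m-1},[P(w,S)]\rangle=\eps_1\cdots\eps_m.
\end{equation}
For $c\in\widehat H$ put $I_c=\{i\mid w_i|_H=c\}$. The components of the $H$-fixed set are the twisted projective spaces $P_c$ formed from the coordinates in the nonempty sets $I_c$. On these coordinates $g\in H$ acts as the element $c(g)\in S^1$. Consequently the normal bundle of $P_c$ is
\begin{equation}\label{normal}
\bigoplus_{i\notin I_c}\mathcal O(\eps_i),\quad\text{where $H$ acts on the $i$-th summand by }\eps_i(w_i|_H-c).
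\end{equation}

\begin{definition}
Let $\mathcal F$ be the group of homogeneous polynomials of degree $m$ in $\Z[x_v,y_v\mid v\in\widehat G]$. The monomial
\[
\mu_S=\prod_{i\notin S}x_{w_i}\prod_{i\in S}y_{w_i}
\]
determines $P(w,S)$ up to isomorphism. Letting both $w$ and $S$ vary, we obtain a homomorphism
\[
\PP\colon\mathcal F\to\Omega^{U,G}_{2m-2},\qquad \PP(\mu_S)=[P(w,S)].
\]
For fixed $w$, the \emph{weighted face polynomial} of a complex $\sK$ is $F_\sK=\sum_{S\in\sK}\mu_S$.
\end{definition}

The coefficients of $F_\sK$ count the faces of $\sK$ with a prescribed number of vertices of each weight.

\section{Equivariant bordism classes}

In this section, we express the classes $[X_\sK]$ through $\PP$, compute the kernel of $\PP$, and specialize the result to various groups.

\subsection{Decomposition into twisted projective spaces}

\begin{proposition}\label{decomposition}
For every $G$, $w$ and $\sK$, one has $[X_\sK]=\PP(F_\sK)$ in $\Omega^{U,G}_{2m-2}$.
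\end{proposition}
\begin{proof}
By naturality we may take $G=T^m$ and $w_i=t_i$. By~\eqref{orientation} and~\eqref{normal}, the manifold $P(w,S)$ has one fixed point for each $i\in[m]$, with sign $\eps_i(S)$ and weights $\eps_j(S)(t_j-t_i)$, $j\neq i$. If $i\notin A$ and $A\cup\{i\}\in\sK$, then the $i$-th fixed points of $P(w,A)$ and $P(w,A\cup\{i\})$ have equal weights and opposite signs, so they cancel. What remains of the sum over $S\in\sK$ is one positive point for each facet $(A,i)$, with the weights~\eqref{tangent}. Now apply Lemma~\ref{detect}.
\end{proof}

\begin{remark}
Forgetting the complex structures gives $[X_\sK]=(1-\chi(\sK))[\C P(w)]$ in oriented $G$-equivariant bordism. For trivial $G$ this is contained in~\cite{GL}.
\end{remark}

The image of $\PP$ contains many other manifolds. Let $M^{2m}$ be a compact almost complex manifold with boundary, and let $S^1\times G$ act on $M$ preserving the almost complex structure. Suppose that $S^1$ acts freely outside a finite set of interior points, each of which is fixed by $S^1\times G$. We call $\partial M/S^1$ a \emph{semifree quotient}, and give it the stably complex structure $TM|_{\partial M}/S^1$ as in Construction~\ref{twisted}. The tangent representation at an exceptional point $p$ has the form $V$ of that construction, so it defines a monomial $\mu_p\in\mathcal F$. Examples are the regular reduced spaces of semifree Hamiltonian circle actions with isolated fixed points, provided that the moment map is proper and bounded below.

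\begin{proposition}[compare \cite{GGK}]\label{semifree}
One has $[\partial M/S^1]=\PP\big(\sum_p\mu_p\big)$.
\end{proposition}
\begin{proof}
Remove small invariant open balls around the points $p$, and call the result $M_0$. The circle acts freely on $M_0$, and $T(M_0/S^1)\oplus\R\cong TM_0/S^1$. Thus $M_0/S^1$ is an equivariant unitary bordism between $\partial M/S^1$ and the quotients of the small spheres. The latter are the required twisted projective spaces.
\end{proof}

\subsection{Equivariant $h$-polynomials}

Fix a closed subgroup $H\subseteq G$ and consider the ring $\Z[a_d,b_d\mid d\in\widehat H]$. We define the \emph{order} of a monomial additively, by
\[
\ord b_0=1,\qquad \ord b_d=-1\ \ (d\neq0),\qquad \ord a_d=0.
\]
For a polynomial $Q$, let $[Q]_+$ be the sum of its terms of odd positive order. For $c\in\widehat H$ define a ring homomorphism $\theta_c$ by
\[
\theta_c(x_v)=a_{v-c}+b_{v-c},\qquad \theta_c(y_v)=a_{c-v}-b_{c-v},
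\]
where $v\in\widehat G$ is restricted to $H$ on the right.

\begin{definition}
For $F\in\mathcal F$ put
\[
h^H(F)=\sum_{c\in\widehat H}[\theta_cF]_+.
\]
We call $h^H(\sK):=h^H(F_\sK)$ the \emph{equivariant $h$-polynomial} of $\sK$ at $H$.
\end{definition}

The sum is finite, since $b_0$ occurs in $\theta_cF$ only if $c$ is the restriction of a weight occurring in $F$.

\begin{example}\label{trivialH}
For trivial $H$ there are two variables $a$ and $b$, and $[Q]_+$ is the part of $Q$ that is odd in $b$. Substituting $x=a+b$ and $y=a-b$ in~\eqref{hvector}, we obtain
\[
h^{\{1\}}(\sK)=b\sum_{p=0}^{m-1}h_p(\Bier(\sK))\,(a+b)^{m-1-p}(a-b)^p.
\]
\end{example}

We now relate $h^H$ to characteristic numbers. For each $d\in\widehat H$ take a series $A_d(u)=\sum_{k\geq0}A_{d,k}u^k$. Let $A_{0,0}=1$, and let all other coefficients be independent variables. For a bundle $\eta$, let $A_d(\eta)$ be the product of the values of $A_d$ on the Chern roots of $\eta$. Put
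\[
\Psi[N;(\nu_d)]=\Big\langle A_0(TN)\prod_{d\neq0}A_d(\nu_d),[N]\Big\rangle.
\]
For $d\neq0$, the degree in the variables $A_{d,k}$ records the rank of $\nu_d$. The coefficients of $\Psi$ are all the mixed Chern numbers, in the basis of monomial symmetric functions. These numbers detect the unitary bordism of a product of spaces $BU(n)$, so $\Psi$ is injective on fixed point data.

Set $g_0(u)=A_0(u)/u$ and $g_d(u)=A_d(u)$ for $d\neq0$. For a polynomial $Q$, let $\Res Q$ be the coefficient of $u^{-1}$ after replacing each $a_d$ by the even part of $g_d$ and each $b_d$ by its odd part.

\begin{lemma}\label{residueformula}
For every $F\in\mathcal F$, one has $\Psi\varphi_H\PP(F)=\Res h^H(F)$.
\end{lemma}
\begin{proof}
It suffices to take $F=\mu_S$. Write $w_i$ for $w_i|_H$. By~\eqref{orientation} for $P_c$ and by~\eqref{normal}, the component $P_c$ contributes the coefficient of $u^{-1}$ in
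\[
\prod_{i\in I_c}\frac{A_0(\eps_iu)}{\eps_iu}\prod_{i\notin I_c}A_{\eps_i(w_i-c)}(\eps_iu)=\prod_{i\notin S}g_{w_i-c}(u)\prod_{i\in S}g_{c-w_i}(-u).
\]
This coefficient is $\Res\theta_c\mu_S$. Under our substitution, a monomial of order $k$ becomes $u^{-k}$ times a power series in $u^2$. Its residue vanishes unless $k$ is odd and positive. Hence $\Res\theta_c\mu_S=\Res[\theta_c\mu_S]_+$, and we sum over $c$.
\end{proof}

The next lemma shows that passing to the residue loses no further information.

\begin{lemma}\label{injective}
Let $Q\neq0$ be homogeneous of degree $m$ and suppose that $Q=[Q]_+$. Then $\Res Q\neq0$.
\end{lemma}
\begin{proof}
Each variable $z$ among the $a_d$ and $b_d$ is replaced by a series
\[
u^{-\ord z}\big(z^{(0)}+z^{(1)}u^2+z^{(2)}u^4+\cdots\big).
\]
The coefficients $z^{(j)}$ are independent variables, except that $b_0^{(0)}=1$. If we regard $b_0^{(0)}$ as a variable too, the residue becomes homogeneous of degree $m$. A nonzero homogeneous polynomial stays nonzero when one variable is set to $1$, so we may regard all $z^{(j)}$ as independent.

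Write $Q=Q_0+\cdots+Q_l$, where $Q_k$ has order $2k+1$ and $Q_l\neq0$. Then $\Res Q_k$ is the coefficient of $u^{2k}$ in $Q_k(z^{(0)}+z^{(1)}u^2+\cdots)$. It involves only the $z^{(j)}$ with $j\leq k$. If $l=0$, then $\Res Q$ is $Q$ evaluated at the variables $z^{(0)}$, which is nonzero. If $l>0$, then the coefficient of $z^{(l)}$ in $\Res Q$ is $\partial Q_l/\partial z$ evaluated at these variables. Since $Q_l$ is not constant, this is nonzero for some $z$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a compact abelian Lie group and $F\in\mathcal F$. Then $\PP(F)=0$ if and only if $h^H(F)=0$ for all closed subgroups $H$ with $G^0\subseteq H\subseteq G$. In particular, for any weight vector and any complexes $\sK$ and $\sL$ on $[m]$,
\[
[X_\sK]=[X_\sL]\text{ in }\Omega_*^{U,G}\quad\Longleftrightarrow\quad h^H(\sK)=h^H(\sL)\ \text{ for all }\ G^0\subseteq H\subseteq G.
\]
The same criterion classifies semifree quotients, with $\sum_p\mu_p$ in place of $F_\sK$.
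\end{theorem}
\begin{proof}
By Lemmas~\ref{residueformula} and~\ref{injective} and the injectivity of $\Psi$, the conditions $\varphi_H\PP(F)=0$ and $h^H(F)=0$ are equivalent. Lemma~\ref{detect} gives the first statement. The others follow from Propositions~\ref{decomposition} and~\ref{semifree}.
\end{proof}

By Example~\ref{trivialH}, the case of the trivial group is~\cite[Theorem 3.19]{GL}.

\subsection{Subtori}

In this subsection $G$ is a torus, possibly trivial, so only $H=G$ occurs in Theorem~\ref{main}. Fix $w$, and let $\mathcal F_w\subseteq\mathcal F$ be the span of the monomials $\mu_S$, $S\subseteq[m]$. It consists of the polynomials that are homogeneous of degree $m_v$ in each pair $(x_v,y_v)$, and it contains
\[
\Pi=\sum_{S\subseteq[m]}\mu_S=\prod_v(x_v+y_v)^{m_v}.
\]

\begin{definition}
The weight vector $w$ is \emph{symmetric} if there is $s\in\widehat G$ such that $m_{s-v}=m_v$ for all $v$. In this case $F\mapsto F^*$ denotes the involution of $\mathcal F_w$ that exchanges $x_v$ and $y_{s-v}$ for all $v$.
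\end{definition}

The character $s$ is unique, because $ms=2\sum w_i$ and $\widehat G$ is torsion-free. We fix a total order on $\widehat G$ compatible with addition, and put $\Pi_{<c}=\prod_{v<c}(x_v+y_v)^{m_v}$.

\begin{lemma}\label{peel}
Let $c$ be one of the weights. Suppose that $F\in\mathcal F_w$ is divisible by $\Pi_{<c}$ and that $[\theta_cF]_+=0$. Then $F$ is invariant under the exchange of $x_c$ and $y_c$. If moreover $m_{c+d}\neq m_{c-d}$ for some $d$, then $F$ is divisible by $(x_c+y_c)^{m_c}$.
\end{lemma}
\begin{proof}
Over $\Q$ we can write
\[
F=\Pi_{<c}\sum_{k=0}^{m_c}(x_c+y_c)^{m_c-k}(x_c-y_c)^kR_k,
\]
where $R_k$ involves only the $x_v$ and $y_v$ with $v>c$. Then
\[
\theta_cF=2^{m_c}\sum_ka_0^{m_c-k}b_0^k\,C_k,\qquad C_k=\theta_c(\Pi_{<c}R_k),
\]
and $C_k$ involves neither $a_0$ nor $b_0$. Let $C_{k,j}$ be the part of $C_k$ of total degree $j$ in the variables $b_d$. The hypothesis says that $C_{k,j}=0$ whenever $k-j$ is odd and positive.

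The polynomial $C_{k,0}$ is the product of $\prod_{v<c}(a_{v-c}+a_{c-v})^{m_v}$ and of $R_k$ evaluated at $x_v=a_{v-c}$, $y_v=a_{c-v}$. For $v>c$ these variables are pairwise distinct. Therefore $C_{k,0}=0$ implies $R_k=0$. This shows that $R_k=0$ for odd $k$, which is the first assertion.

Now suppose that $m_{c+d}\neq m_{c-d}$. Substitute $b_d=\lambda a_d$ and $b_{-d}=-\lambda a_{-d}$, and set all other $b$-variables to zero. Compared with $\lambda=0$, this multiplies the images of $x_{c+d}$ and $y_{c+d}$ by $1+\lambda$, and those of $x_{c-d}$ and $y_{c-d}$ by $1-\lambda$. By homogeneity, $C_k$ becomes
\[
(1+\lambda)^{m_{c+d}}(1-\lambda)^{m_{c-d}}\,C_{k,0}.
\]
Hence $C_{k,1}$ becomes $\lambda(m_{c+d}-m_{c-d})C_{k,0}$. For even $k\geq2$ we have $C_{k,1}=0$, so $C_{k,0}=0$ and $R_k=0$. Only $R_0$ remains.
\end{proof}

\begin{theorem}\label{tori}
Let $G$ be a torus, and let $\sK$ and $\sL$ be complexes on $[m]$.
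\begin{itemize}
\item If $w$ is not symmetric, then the kernel of $\PP$ on $\mathcal F_w$ is $\Z\Pi$, and
\[
[X_\sK]=[X_\sL]\text{ in }\Omega_*^{U,G}\quad\Longleftrightarrow\quad F_\sK=F_\sL.
\]
\item If $w$ is symmetric, then the kernel of $\PP$ on $\mathcal F_w$ is $\{F\mid F=F^*\}$, and
\[
[X_\sK]=[X_\sL]\text{ in }\Omega_*^{U,G}\quad\Longleftrightarrow\quad F_\sK-F_\sK^*=F_\sL-F_\sL^*.
\]
\end{itemize}
\end{theorem}
\begin{proof}
We first separate the summands of $h^G(F)$ for $F\in\mathcal F_w$. Write $z^v$ for the basis elements of the group ring $\Z[\widehat G]$, and put $W=\sum z^{w_i}$ and $\overline W=\sum z^{-w_i}$. Grade the polynomial ring by the additive group of $\Z[\widehat G]$, giving $a_d$ and $b_d$ the degree $z^d+z^{-d}$. Then $[\theta_cF]_+$ is homogeneous of degree $z^{-c}W+z^c\overline W$. The degrees belonging to $c$ and $c'$ differ by
\[
(z^{-c}-z^{-c'})\big(W-z^{c+c'}\overline W\big).
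\]
The group ring is a domain. So for $c\neq c'$ the degrees coincide only if $w$ is symmetric and $c+c'=s$.

Suppose that $w$ is not symmetric and $\PP(F)=0$. By Theorem~\ref{main} and the above, $[\theta_cF]_+=0$ for every $c$. Apply Lemma~\ref{peel} to the weights in increasing order. It follows that $F$ is a multiple of $\Pi$, and the factor is the integer coefficient of $\mu_\varnothing$. Conversely, $\theta_c\Pi$ does not involve $b_0$, so $h^G(\Pi)=0$. The coefficient of $\mu_\varnothing$ in $F_\sK-F_\sL$ is zero, so this difference lies in $\Z\Pi$ only if it vanishes.

Suppose now that $w$ is symmetric. Comparing the images of $x_v$ and $y_v$, we see that $\theta_{s-c}F$ is obtained from $\theta_c(F^*)$ by changing the signs of all $b_d$. A monomial of odd order has odd total degree in the $b_d$. Therefore
\begin{equation}\label{reflection}
[\theta_cF]_++[\theta_{s-c}F]_+=[\theta_c(F-F^*)]_+.
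\end{equation}
Summing over $c$ shows that $F=F^*$ implies $h^G(F)=0$.

Conversely, let $h^G(F)=0$ and put $E=F-F^*$. The left side of~\eqref{reflection} is a homogeneous component of $h^G(F)$, or twice such a component if $2c=s$. Hence $[\theta_cE]_+=0$ for all $c$. Since $s$ is unique, the second assertion of Lemma~\ref{peel} applies successively to the weights $c$ with $2c<s$. Thus $E$ is divisible by $(x_v+y_v)^{m_v}$ whenever $2v<s$. As $E^*=-E$, the same holds whenever $2v>s$, and so
\[
E=R\prod_{2v\neq s}(x_v+y_v)^{m_v}.
\]
Here $R$ is a constant if no weight $c$ satisfies $2c=s$. Otherwise $R$ is a polynomial in $x_c$ and $y_c$, and it is symmetric by the first assertion of Lemma~\ref{peel}. In both cases $E^*=E$, whence $E=0$.
\end{proof}

\begin{corollary}\label{basis}
The classes $[X_\sK]$ generate the subgroup $\PP(\mathcal F_w)$ of $\Omega^{U,G}_{2m-2}$, which is free abelian. If $w$ is not symmetric, its rank is $\prod_v(m_v+1)-1$, and the images of the monomials other than $\mu_{[m]}$ form a basis. If $w$ is symmetric, a basis is obtained by taking one monomial from each pair $\{\mu,\mu^*\}$ with $\mu\neq\mu^*$.
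\end{corollary}
\begin{proof}
We have $\mu_\varnothing=F_{\{\varnothing\}}$. For $S\neq\varnothing,[m]$, the monomial $\mu_S$ is the difference of the face polynomials of the simplex on $S$ and of its boundary. Hence the $F_\sK$ and $\Pi$ span $\mathcal F_w$. Since $\PP(\Pi)=0$, the first statement follows. The bases are read off from the kernels in Theorem~\ref{tori}.
\end{proof}

For the trivial group this gives the rank $\lfloor\frac{m+1}{2}\rfloor$ found in~\cite[Theorem 3.15]{GL}.

\begin{example}
Let $m=3$, let $\sK$ be the simplex on $\{1,2\}$, and let $\sL=\{\varnothing,\{2\}\}$. Then $X_\sK=\C P^1\times\C P^1$, and $X_\sL$ is the blow-up of $\C P^2$ at a point. For the circle with $w=(0,1,2)$, the polynomial $F_\sK-F_\sL=y_0x_1x_2+y_0y_1x_2$ is $*$-invariant, so the two surfaces are equivariantly bordant. Indeed, both have four fixed points, with weights $(\pm1,\pm2)$. For $w=(0,1,3)$ they are not equivariantly bordant.
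\end{example}

\subsection{Finite groups}

A cyclic subgroup of moderate order already carries all the information of a circle.

\begin{proposition}\label{cyclic}
Let $S^1$ act with weights $w\in\Z^m$, and let $\ell>2\max|w_i-w_j|$. Two canonical toric manifolds are bordant with respect to $\Z/\ell\subset S^1$ if and only if they are bordant with respect to $S^1$.
\end{proposition}
\begin{proof}
Reduction modulo $\ell$ is injective on the set of weights and on the set of their differences. So for $F\in\mathcal F_w$ the polynomial $h^{\Z/\ell}(F)$ is obtained from $h^{S^1}(F)$ by renaming the variables. By Theorem~\ref{main}, bordism for $\Z/\ell$ implies bordism for $S^1$. The converse follows by restricting the action.
\end{proof}

\begin{corollary}
Let $m\geq3$, $G=\Z/(2m+1)$ and $w=(0,1,\ldots,m-2,m)$. Then $[X_\sK]=[X_\sL]$ in $\Omega_*^{U,G}$ if and only if $\sK=\sL$. No group of order less than $m$ has this property, for any weights.
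\end{corollary}
\begin{proof}
As integers, the weights are pairwise distinct and not symmetric. Hence $F_\sK$ determines $\sK$, and we apply Theorem~\ref{tori} and Proposition~\ref{cyclic}. If $|G|<m$, then $w_i=w_j$ for some $i\neq j$. The complexes $\{\varnothing,\{i\}\}$ and $\{\varnothing,\{j\}\}$ then have the same weighted face polynomial.
\end{proof}

For an involution the answer is again given by symmetries. Let $G=\Z/2$ and $\widehat G=\{0,1\}$. Write $F'$ for the result of exchanging the indices $0$ and $1$, and $\overline F$ for the result of exchanging $x_v$ and $y_v$ for both $v$.

\begin{proposition}
For $G=\Z/2$, the polynomial $F_\sK+F_\sK'-\overline{F_\sK}-\overline{F_\sK'}$ is a complete invariant of the equivariant unitary bordism class of $X_\sK$.
\end{proposition}
\begin{proof}
Here $\theta_1F=\theta_0F'$, so $h^G(F)=[\theta_0(F+F')]_+$. The polynomial $\theta_0(F+F')$ is invariant under the exchange of the indices, which reverses the order of each monomial. Hence $h^G(F)=0$ exactly when this polynomial has no terms of odd order. This means that it is even in $(b_0,b_1)$, that is, $F+F'=\overline F+\overline{F'}$. Identifying the two indices shows that this equality also implies $h^{\{1\}}(F)=0$. Now apply Theorem~\ref{main} to $F=F_\sK-F_\sL$.
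\end{proof}

\begin{remark}
Symmetries of the weights do not account for all relations when $G$ is disconnected. Take an odd prime $m=p$, the group $G=\Z/p$ and $w=(0,1,\ldots,p-1)$. For $F\in\mathcal F_w$, each monomial of $h^G(F)$ has the form $b_0\prod_{d\neq0}a_d^{n_d}$ with $n_d+n_{-d}=2$. By Theorem~\ref{main}, the rank of $\PP(\mathcal F_w)$ is at most $3^{(p-1)/2}+(p+1)/2$. The relations coming from translations and reflections of $\Z/p$ leave a group of rank at least $2^p/(2p)$, which is larger for large $p$.
\end{remark}

\subsection{Chern numbers and the Hirzebruch genus}

Let $G$ be trivial, and write $x$ and $y$ for the two variables. Theorem~\ref{tori} gives $\PP(x^ky^{m-k})=-\PP(x^{m-k}y^k)$, and shows that this class is zero if $2k=m$. Together with~\eqref{hvector}, this yields
\[
[X_\sK]=\sum_{0\leq k<m/2}(h_k-h_{k-1})\,\PP(x^{m-k}y^k),
\]
where $h_{-1}=0$. Define the Krawtchouk numbers by $\sum_i\kappa_i(k)u^i=(1+u)^{m-k}(1-u)^k$. By~\eqref{orientation}, for every partition $i_1+\cdots+i_r=m-1$ we obtain the closed formula
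\[
c_{i_1}\cdots c_{i_r}[X_\sK]=\sum_{0\leq k<m/2}(-1)^k(h_k-h_{k-1})\,\kappa_{i_1}(k)\cdots\kappa_{i_r}(k).
\]

We write the Hirzebruch $\chi_y$-genus in the variable $t=-y$. Thus $\chi_{-t}(X_\sK)=\sum h_pt^p$; see~\cite{BP}.

\begin{theorem}\label{splitting}
Let $\mathcal B\subseteq\Omega^U_{2m-2}$ be the subgroup generated by the canonical toric manifolds. Then
\[
\Omega^U_{2m-2}=\mathcal B\oplus\ker\chi_{-t},
\]
and $\mathcal B$ contains all semifree quotients of dimension $2m-2$. In particular, two such quotients, toric or not, are unitary bordant if and only if they have the same Hirzebruch genus.
\end{theorem}
\begin{proof}
By Corollary~\ref{basis}, $\mathcal B$ is the image of $\PP$. It contains the semifree quotients by Proposition~\ref{semifree}. The identity
\[
(1-t)\,\chi_{-t}(\PP(F))=F(1,t)-F(t,1)
\]
holds for $F=F_\sK$ by~\eqref{hvector}, and both sides vanish for $F=\Pi$. Hence it holds for all $F$. By Theorem~\ref{tori}, the genus is therefore injective on $\mathcal B$.

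Its values $t^k+\cdots+t^{m-1-k}$ on the classes $\PP(x^{m-k}y^k)$, $k<m/2$, span all integer polynomials $f$ with $f(t)=t^{m-1}f(1/t)$. The genus of every stably complex $(2m-2)$-manifold is such a polynomial, which gives the splitting.
\end{proof}

\subsection{The real case}

Let $G=(\Z/2)^k$ act on $X_\sK^\R$ through real characters $w_1,\ldots,w_m$. Denote by $\R P(w)$ the projective space of their sum. We use the theorem of Stong~\cite{Stong} that a closed $G$-manifold bounds equivariantly if and only if its fixed set bounds together with the eigenbundles of its normal bundle. For $k=0$ the next statement is the unoriented classification of~\cite{GL}.

\begin{theorem}
The manifold $X_\sK^\R$ bounds in unoriented $G$-equivariant bordism if and only if at least one of the following holds:
\begin{itemize}
\item $\chi(\sK)$ is odd;
\item all multiplicities $m_v$ are even;
\item there is $d\neq0$ such that $m_{v+d}=m_v$ for all $v$.
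\end{itemize}
In all other cases it is equivariantly bordant to $\R P(w)$.
\end{theorem}
\begin{proof}
First take $G=(\Z/2)^m$ with its coordinate characters. The fixed point $(A,i)$ has the weights $t_j+t_i$, $j\neq i$, as does the $i$-th fixed point of $\R P(w)$. Pairing $A$ with $A\cup\{i\}$ as in Proposition~\ref{decomposition}, we see that the number of facets with a given $i$ is congruent modulo $2$ to the number of faces of $\sK$. This number includes $\varnothing$ and is congruent to $1+\chi(\sK)$. Thus $[X_\sK^\R]=(1+\chi(\sK))[\R P(w)]$, and by naturality this holds for all $G$ and $w$.

The fixed components of $\R P(w)$ are the spaces $\R P^{m_c-1}$. The $d$-eigenbundle over such a component is the sum of $m_{c+d}$ tautological line bundles. If all multiplicities are even, then each component has odd dimension, while all Stiefel--Whitney classes involved lie in even degrees. So the fixed point data bound. If a nonzero translation preserves the multiplicities, then the components cancel in pairs. In the remaining case, distinct components have distinct normal representations and some $m_c$ is odd. Since $\R P^{m_c-1}$ does not bound, neither does $\R P(w)$.
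\end{proof}

\end{document}
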